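\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs for random $\pm1$ matrices]{On random $\pm 1$ matrices:
short proofs for the determinant and singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in stronger form, of two theorems of Tao and Vu on
random $n\times n$ sign matrices. The lower bound for the typical determinant
is obtained from second moments, without Talagrand's inequality. The bound
$.931^n$ for the singularity probability is obtained in one page, by reducing
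a kernel vector modulo powers of two and computing a fourth moment. With a
higher moment, the same argument gives Tikhomirov's sharp rate $(1/2+o(1))^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ be an $n\times n$ matrix of independent uniform signs. We take $n$
to be large throughout. Asymptotic notation refers to the limit $n\to\infty$,
and implied constants are absolute unless a subscript says otherwise. The two
main theorems of Tao and Vu \cite{TV06} address the following questions.

\medskip
\noindent\textbf{Question 1.} How large is $|\det M_n|$ for most choices of
the signs?

\medskip
\noindent\textbf{Question 2.} How rarely does $\det M_n$ vanish?
\medskip

Our purpose is to prove both theorems by simpler arguments.

We begin with Question 1. Tur\'an's identity $\E(\det M_n)^2=n!$ shows that
$|\det M_n|$ is seldom much larger than $\sqrt{n!}$. Tao and Vu proved that it
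is at least $\sqrt{n!}\exp(-29\sqrt{n\ln n})$ with probability $1-o(1)$. Their
theorem is the case $t=29\sqrt{n\ln n}$ of the following.

\begin{theorem}\label{det}
For every $t>0$,
\[
\P\big(|\det M_n|<\sqrt{n!}\,e^{-t}\big)=O\Big(n^{-1/8}+\frac{\ln^2n}{t}\Big).
\]
\end{theorem}

More precise information is available: $\ln|\det M_n|$ obeys a central limit
theorem, proposed by Girko \cite{Gir} and proved by Nguyen and Vu \cite{NV}
(see also \cite{BPZ}). As in \cite{TV06}, we write the determinant as a product
of distances. We then expand the logarithm as a martingale plus an error, as in
\cite{Gir,NV}. The simplification is that, once every distance is known to
exceed a negative power of $n$, the mean and variance of the squared distances
suffice. No concentration inequality or singular value estimate is needed.

We turn to Question 2. Koml\'os \cite{Kom} showed that $\P(\det M_n=0)=o(1)$,
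and Kahn, Koml\'os and Szemer\'edi \cite{KKS} obtained the bound $.999^n$. The
second theorem of \cite{TV06} states the bound $(1-\varepsilon+o(1))^n$ with
$\varepsilon=.06191\ldots$, so that $1-\varepsilon>.938$.\footnote{The argument
given there ends with $2^{-(\varepsilon-o(1))n}$, which is the weaker figure
$.958^n$ quoted in \cite{Vu}. Theorem \ref{sing} implies both versions.}
We prove a little more.

\begin{theorem}\label{sing}
$\P(\det M_n=0)=O\big(n^8(3/4)^{n/4}\big)$. In particular,
$\P(\det M_n=0)\le .931^n$ for large $n$.
\end{theorem}

The base was lowered to $3/4$ in \cite{TV07}, to $1/\sqrt2$ in \cite{BVW}, and
to the optimal value $1/2$ by Tikhomirov \cite{Tik}. Hu, Song and Wu \cite{HSW}
have recently established the conjectured asymptotic $(2+o(1))n^22^{-n}$. The
shortest earlier proofs of an exponential bound that we know are those of
\cite{TV06} and of Hunter, Kwan and Sauermann \cite{HKS}. The first exchanges
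rows for sparser random vectors, and compares the two distributions by means of
a sumset inequality on the circle. The second combines a recursion with
Kesten's anticoncentration inequality, and leaves the base unspecified.

Our proof uses none of these tools. We take an integer vector $v$ in the
kernel, and ask whether a random row is orthogonal to $v$ modulo $2^k$ with
probability about $2^{-k}$. We stop at the first $k$ for which the probability
is noticeably too large. At that point it is too large by a factor of at most
about $2$, which costs $2^n$ in a union bound. A fourth moment shows that the
proportion of vectors that stop there is roughly $(3/8)^n$, provided $2^k$ is
not too large. The proof works because $2\cdot\frac38<1$.

Several ideas here have predecessors. Sorting kernel vectors by the first scale
at which they show structure is the role of the least common denominator of
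Rudelson and Vershynin \cite{RV} and of the threshold in \cite{Tik}. Counting
the structured vectors by choosing one at random is Tikhomirov's inversion of
randomness. Moments of Fourier integrals are used for this count in
\cite{HSW,Gong}. Kernel vectors are counted modulo a prime in \cite{FJLS}, and
prime power moduli are standard in the study of random cokernels
\cite{Map,Wood}. What appears to be new is the use of the moduli
$2,4,8,\dots$ as the scales in a stopping argument. With this choice there are
no nets, no rounding, and no separate case for sparse vectors.

Sections \ref{fixed} and \ref{random} contain the estimates for distances, and
Theorem \ref{det} is proved in Section \ref{detproof}. Theorem \ref{sing} is
proved in Sections \ref{singproof} and \ref{momentproof}, which can be read
independently of the earlier ones. Section \ref{refine}, which is not needed
for either theorem, shows that the method also gives the base $1/2$.

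\section{The distance to a fixed subspace}\label{fixed}

In this section $X=(\epsilon_1,\dots,\epsilon_n)$ is uniform in $\{-1,1\}^n$,
and $W\subset\R^n$ is a fixed subspace of codimension $k\ge1$. The three lemmas
are known, and we include their proofs. The first is a computation made in
\cite[Section 2]{TV06}.

\begin{lemma}\label{var}
The random variable $\dist(X,W)^2$ has mean $k$ and variance at most $2k$.
\end{lemma}

\begin{proof}
If $P=(p_{ij})$ is the orthogonal projection onto $W^\perp$, then
\[
\dist(X,W)^2=X\cdot PX=k+2\sum_{i<j}p_{ij}\epsilon_i\epsilon_j.
\]
The products $\epsilon_i\epsilon_j$ with $i<j$ are orthonormal and have mean
zero. Hence the variance is $4\sum_{i<j}p_{ij}^2\le2\tr P^2=2k$.
\end{proof}

The second is a robust form of an observation of Odlyzko \cite{Odl}. A version
of it is credited to Bourgain in \cite[Section 8]{TV06}.

\begin{lemma}\label{odl}
$\P(\dist(X,W)<n^{-1/2})\le2^{-k}$.
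\end{lemma}

\begin{proof}
Take a $k\times n$ matrix whose rows span $W^\perp$, and choose a $k\times k$
submatrix whose determinant is largest in absolute value. We may suppose that it
occupies the first $k$ columns. Multiply on the left by its inverse. The first
$k$ columns now form the identity, and by Cramer's rule all entries lie in
$[-1,1]$. So the new rows $w_1,\dots,w_k\in W^\perp$ have length at most
$\sqrt n$, and $\dist(X,W)<n^{-1/2}$ forces $|X\cdot w_i|<1$ for all $i\le k$.
Once $\epsilon_{k+1},\dots,\epsilon_n$ are fixed, $X\cdot w_i$ equals
$\epsilon_i$ plus a constant. Thus at most one value of each $\epsilon_i$,
$i\le k$, is allowed.
\end{proof}

The third is Erd\H os's form of the Littlewood--Offord inequality \cite{Erd}.

\begin{lemma}\label{lo}
If $v\in\R^n$ has $L\ge1$ coordinates of absolute value at least $\delta>0$,
then $\P(|X\cdot v|<\delta)\le L^{-1/2}$.
\end{lemma}

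\begin{proof}
By symmetry, assume $v_1,\dots,v_L\ge\delta$, and fix $\epsilon_i$ for $i>L$.
Changing one or more of the first $L$ signs from $-1$ to $1$ raises $X\cdot v$
by at least $2\delta$. The sign patterns with $|X\cdot v|<\delta$ therefore form
an antichain in $\{-1,1\}^L$. By Sperner's theorem, such an antichain has at
most $\binom{L}{\lfloor L/2\rfloor}\le2^LL^{-1/2}$ elements.
\end{proof}

\section{The distance to the span of earlier rows}\label{random}

Let $X_1,\dots,X_n$ be the rows of $M_n$. Put $W_0=\{0\}$. For $1\le j\le n-1$,
obtain $W_j$ from $W_{j-1}$ by adjoining $X_j$ or, if $X_j\in W_{j-1}$, the
first standard basis vector outside $W_{j-1}$. Then $W_j$ has dimension exactly
$j$, contains $X_1,\dots,X_j$, and depends only on these rows. Write
\[
d_j:=\dist(X_{j+1},W_j)\qquad(0\le j\le n-1).
\]

\begin{lemma}\label{notsmall}
With probability $1-O(n^{-1/8})$, we have $d_j\ge n^{-5/2}$ for all $j$.
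\end{lemma}

\begin{proof}
We first treat $d_{n-1}$, following Koml\'os's argument that a normal vector is
not sparse (see \cite{Bol}). Choose $v\perp W_{n-1}$ with $\max_l|v_l|=1$, as a
function of $X_1,\dots,X_{n-1}$. If $C_1,\dots,C_n\in\{-1,1\}^{n-1}$ are the
columns of the matrix formed by these rows, then $\sum_lv_lC_l=0$.

Let $L=\lceil\sqrt n\rceil$, and suppose that fewer than $L$ coordinates of $v$
have absolute value at least $n^{-2}$. Then a column $C_i$ with $|v_i|=1$ lies
within $n\cdot n^{-2}\cdot\sqrt n<(n-1)^{-1/2}$ of the span of some $L-1$ other
columns. Such a span has codimension at least $n-L$ in $\R^{n-1}$, and there are
at most $n^L$ choices for the indices. By Lemma \ref{odl}, this case has
probability at most $n^L2^{L-n}\le n^{-1/4}$.

In the remaining case, Lemma \ref{lo} shows that $|X_n\cdot v|<n^{-2}$ has
conditional probability at most $n^{-1/4}$. Since
$d_{n-1}\ge|X_n\cdot v|/\sqrt n$, we conclude that
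\[
\P(d_{n-1}<n^{-5/2})\le2n^{-1/4}.
\]
The same bound holds for every $d_j$, because $d_j$ has the law of
$\dist(X_n,W_j)$, which is at least $d_{n-1}$. Lemma \ref{odl} gives the second
bound $2^{-(n-j)}$. Taking the geometric mean of the two and summing,
\[
\sum_{j=0}^{n-1}\P(d_j<n^{-5/2})
\le\sqrt2\,n^{-1/8}\sum_{k\ge1}2^{-k/2}=O(n^{-1/8}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{det}}\label{detproof}

We have $|\det M_n|=d_0\cdots d_{n-1}$. This is the base times height formula
if the rows are independent, and otherwise both sides vanish. Setting
$r_j:=d_j^2/(n-j)$, we get
\[
\frac{(\det M_n)^2}{n!}=\prod_{j=0}^{n-1}r_j.
\]
By Lemma \ref{var}, given $X_1,\dots,X_j$, the variable $r_j-1$ has mean zero
and variance at most $2/(n-j)$. So these variables are orthogonal, and
\begin{equation}\label{mart}
\E\Big(\sum_j(r_j-1)\Big)^2=\E\sum_j(r_j-1)^2\le2(1+\ln n).
\end{equation}
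Next we use the inequality
\[
\ln r\ge(r-1)-24(\ln n)(r-1)^2\qquad(r\ge n^{-6}).
\]
For $r\ge1/2$ it follows from $\ln r\ge(r-1)-(r-1)^2$, and for $r<1/2$ the
right side is less than $-6\ln n$. On the event of Lemma \ref{notsmall} every
$r_j$ is at least $n^{-6}$. On that event, therefore,
$|\det M_n|\ge\sqrt{n!}\,e^{-Q/2}$, where
\[
Q:=\Big|\sum_j(r_j-1)\Big|+24(\ln n)\sum_j(r_j-1)^2.
\]
By \eqref{mart}, $\E Q=O(\ln^2n)$. Markov's inequality gives
$\P(Q>2t)=O(\ln^2n/t)$, and the theorem follows.\qed

\section{Proof of Theorem \ref{sing}}\label{singproof}

We start with the usual passage to zeros and ones. Put $m=n-1$. Change the signs
of columns and rows of $M_n$ so that its first row and column consist of ones;
the other entries remain independent and uniform. Subtracting the first row
from the others shows that $|\det M_n|=2^m|\det B|$, where $B$ is uniform in
$\{0,1\}^{m\times m}$.

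Let $Y$ be uniform in $\{0,1\}^m$. For $v\in\Z^m$, define
\[
S_k(v):=2^k\,\P\big(Y\cdot v\equiv0\bmod 2^k\big)\quad(k\ge1),\qquad
\Delta_k:=S_k-S_{k-1}\quad(k\ge2).
\]
We may regard $S_k$ and $\Delta_k$ as functions on $G_k:=(\Z/2^k\Z)^m$. They do
not change when $v$ is multiplied by an odd number. Call a vector
\emph{primitive} if it has an odd entry. Directly from the definition,
\begin{equation}\label{basic}
S_1(v)=1\ \text{ for primitive }v,\qquad S_k(v)\le2S_{k-1}(v)\ \text{ for all }v.
\end{equation}
Moments of $\Delta_k$ will always refer to the uniform measure on $G_k$. We need
one such moment, which is estimated in the next section.

\begin{lemma}\label{fourth}
For $k\ge2$ we have $\E\Delta_k^4\le2^{4(k-1)}(3/8)^m$.
\end{lemma}

The link with singularity is the following stopping argument.

\begin{lemma}\label{stop}
If $2\le K\le m$ and $s$ is a positive even integer, then
\[
\P(\det B=0)\le 2e\,2^{-K}+e\,2^mm^{2s}\sum_{k=2}^K2^{1-k}\,\E\Delta_k^s.
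\]
\end{lemma}

\begin{proof}
Suppose that $U\subset G_k$ is a set of primitive vectors, closed under
multiplication by odd numbers, on which $S_k\le\lambda$. The rows of $B$ are
independent copies of $Y$, so the expected number of $u\in U$ with $Bu=0$ in
$G_k$ is at most $|U|(\lambda2^{-k})^m$. If there is one such $u$, its odd
multiples provide $2^{k-1}$ of them. Hence
\begin{equation}\label{union}
\P(Bu=0\text{ for some }u\in U)\le2^{1-k}\lambda^m\frac{|U|}{|G_k|}.
\end{equation}

If $\det B=0$, then $Bv=0$ for some primitive $v\in\Z^m$. There are two cases.

First suppose that $\Delta_k(v)\le m^{-2}$ for all $2\le k\le K$. Since
$S_1(v)=1$, the reduction of $v$ modulo $2^K$ lies in
\[
U_*:=\{u\in G_K\text{ primitive}:\ S_K(u)\le1+1/m\}.
\]
By \eqref{union}, this case has probability at most $2e\,2^{-K}$.

Otherwise, let $k\le K$ be the first index with $\Delta_k(v)>m^{-2}$. Then
$S_{k-1}(v)\le1+1/m$, so by \eqref{basic} the reduction of $v$ modulo $2^k$ lies
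in
\[
U_k:=\{u\in G_k\text{ primitive}:\ S_k(u)\le2(1+1/m),\ \Delta_k(u)>m^{-2}\}.
\]
Markov's inequality gives $|U_k|/|G_k|\le m^{2s}\E\Delta_k^s$. Now apply
\eqref{union} with $\lambda=2(1+1/m)$, and sum over $k$.
\end{proof}

Taking $s=4$ and inserting Lemma \ref{fourth}, we find that
\[
\P(\det B=0)\le2e\,2^{-K}+e\,m^8(3/4)^m\,8^K.
\]
Choose $K$ so that $2^K\le(4/3)^{m/4}<2^{K+1}$. Both terms are then
$O(m^8(3/4)^{m/4})$. Since $.931^4>3/4$, Theorem \ref{sing} follows.\qed

\section{Proof of Lemma \ref{fourth}}\label{momentproof}

Let $q=2^k$ and $\omega=e^{2\pi i/q}$. By orthogonality of characters,
$S_k(u)=\sum_{a\bmod q}\E_Y\,\omega^{aY\cdot u}$, and the terms with $a$ even
add up to $S_{k-1}(u)$. Thus
\begin{equation}\label{fourier}
\Delta_k(u)=\sum_{\substack{a\bmod q\\ a\text{ odd}}}\
\prod_{j=1}^m\frac{1+\omega^{au_j}}2.
\end{equation}
For odd $a$ and uniform $u\in G_k$, the residues $au_j$ are independent and
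uniform modulo $q$. Moreover,
\[
\Big|\frac{1+\omega^t}2\Big|^4=\cos^4\frac{\pi t}q
=\frac38+\frac12\cos\frac{2\pi t}q+\frac18\cos\frac{4\pi t}q,
\]
and since $q\ge4$ this has mean $3/8$ over $t\bmod q$. Each of the $2^{k-1}$
products in \eqref{fourier} therefore has $L^4$ norm $(3/8)^{m/4}$. The triangle
inequality in $L^4$ finishes the proof.\qed

\section{A refinement: the sharp exponential rate}\label{refine}

The triangle inequality in the last step is wasteful. Expanding a high moment
instead gives a short proof of the optimal base.

\begin{theorem}[Tikhomirov \cite{Tik}]\label{tik}
$\P(\det M_n=0)=(1/2+o(1))^n$.
\end{theorem}

We recover only this estimate. The bounds in \cite{Tik} for the least singular
value, and the finer asymptotic in \cite{HSW}, are not reproved here.

Fix an even integer $s\ge4$. For $q=2^k$, put
\begin{equation}\label{eta}
\eta_k:=\frac1q\sum_{t\bmod q}\cos^s\frac{\pi t}q
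=2^{-s}\sum_{j\equiv s/2\bmod q}\binom sj.
\end{equation}
In the next lemma we sort tuples of frequencies by the rank of the linear
relations among them. The same device is used over the reals, with approximate
relations, in \cite{HSW,Gong}.

\begin{lemma}\label{high}
For $2\le k\le m$ we have $\E\Delta_k^s\le2^{2^s}s!\,\eta_k^{m-k}$.
\end{lemma}

\begin{proof}
For $a\in(\Z/q\Z)^s$, let $T(a):=\{z\in\{0,1\}^s:z\cdot a\equiv0\bmod q\}$ and
\[
\rho(a):=\frac1q\sum_{t\bmod q}\ \prod_{l=1}^s\frac{1+\omega^{a_lt}}2
=2^{-s}|T(a)|.
\]
Raise \eqref{fourier} to the power $s$ and average over the independent
coordinates $u_j$. This gives
\[
\E\Delta_k^s=\sum_{a_1,\dots,a_s\text{ odd}}\rho(a)^m.
\]
When all $a_l$ are odd, H\"older's inequality gives $\rho(a)\le\eta_k$. So it is
enough to prove that $\sum_a\rho(a)^k\le2^{2^s}s!$. As $\{0,1\}^s$ has $2^{2^s}$
subsets, we need only show that the $a$ with a given $T(a)=T$ contribute at
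most $s!$.

Let $d$ be the dimension of the real span of $T$. Choose $d$ vectors of $T$, and
$d$ coordinates on which they form a nonsingular matrix $D$. Projection to these
coordinates is injective on the span, so $|T|\le2^d$ and
$\rho(a)^k\le q^{d-s}$. Once the other $s-d$ coordinates of $a$ are fixed, the
chosen ones solve a system $Dx\equiv b\bmod q$. By the Smith normal form, this
system has at most $|\det D|\le d!$ solutions. (If $d=0$ there is no system, and
$d!=1$.) The contribution is thus at most $d!\,q^{s-d}q^{d-s}\le s!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tik}]
The lower bound holds because the first two rows agree with probability
$2^{-n}$. For the upper bound, \eqref{eta} shows that $\eta_k$ is nonincreasing
in $k$, that $\eta_2=\frac14+2^{-s/2-1}$, and that
$\eta_k=2^{-s}\binom s{s/2}\le s^{-1/2}$ when $k>s$.

Fix $0<\delta<1/4$, and take $s$ so large that $\eta_2\le\frac14+\delta$ and
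$s^{-\delta/2}\le\frac14$. Let $K=\lfloor(1-\delta)m\rfloor$. Then, for large
$m$,
\[
\eta_k^{m-k}\le(\tfrac14+\delta)^{m-s}\quad(2\le k\le s),\qquad
\eta_k^{m-k}\le s^{-\delta m/2}\le4^{-m}\quad(s<k\le K).
\]
Lemmas \ref{stop} and \ref{high} now yield
\[
\P(\det B=0)=O_\delta\Big(2^{-(1-\delta)m}+m^{2s}(\tfrac12+2\delta)^m\Big).
\]
Since $\delta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou, The logarithmic law of random
determinant, \emph{Bernoulli} 21 (2015), 1600--1628.

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, second edition, Cambridge
University Press, 2001.

\bibitem{BVW} J. Bourgain, V. Vu and P. M. Wood, On the singularity probability
of discrete random matrices, \emph{J. Funct. Anal.} 258 (2010), 559--603.

\bibitem{Erd} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull.
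Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{FJLS} A. Ferber, V. Jain, K. Luh and W. Samotij, On the counting
problem in inverse Littlewood--Offord theory, arXiv:1904.10425.

\bibitem{Gir} V. L. Girko, The central limit theorem for random determinants,
\emph{Theory Probab. Appl.} 24 (1979), 729--740.

\bibitem{Gong} S. Gong, The Spielman--Teng bound with the optimal exponential
rate, arXiv:2612.05941.

\bibitem{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for
discrete random matrices, arXiv:2609.39463.

\bibitem{HKS} Z. Hunter, M. Kwan and L. Sauermann, Exponential
anticoncentration of the permanent, arXiv:2509.22577.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that
a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995),
223--240.

\bibitem{Kom} J. Koml\'os, On the determinant of $(0,1)$ matrices, \emph{Studia
Sci. Math. Hungar.} 2 (1967), 7--21.

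\bibitem{Map} K. Maples, Cokernels of random matrices satisfy the
Cohen--Lenstra heuristics, arXiv:1301.1239.

\bibitem{NV} H. H. Nguyen and V. Vu, Random matrices: law of the determinant,
\emph{Ann. Probab.} 42 (2014), 146--167.

\bibitem{Odl} A. M. Odlyzko, On subspaces spanned by random selections of
$\pm1$ vectors, \emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and
invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{TV06} T. Tao and V. Vu, On random $\pm1$ matrices: singularity and
determinant, \emph{Random Structures Algorithms} 28 (2006), 1--23. Our
references are to the preprint, arXiv:math/0411095.

\bibitem{TV07} T. Tao and V. Vu, On the singularity probability of random
Bernoulli matrices, \emph{J. Amer. Math. Soc.} 20 (2007), 603--628.

\bibitem{Tik} K. Tikhomirov, Singularity of random Bernoulli matrices,
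\emph{Ann. of Math.} 191 (2020), 593--634.

\bibitem{Vu} V. Vu, Recent progress in combinatorial random matrix theory,
arXiv:2005.02797.

\bibitem{Wood} M. M. Wood, Random integral matrices and the Cohen--Lenstra
heuristics, \emph{Amer. J. Math.} 141 (2019), 383--398.

\end{thebibliography}

\end{document}
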